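\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Span}{span}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{A short proof of the abstract characterization\\ for projections in operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Araiza and Russell which recognizes projections in an operator system from its matrix ordering and unit. The proof identifies their abstract compression by a positive contraction with an ordinary compression, namely to the space of approximate fixed vectors of that contraction. The map defining an abstract projection then becomes conjugation by an isometry, and both directions of the theorem can be read off from this formula. The same argument characterizes projection-valued measures, and we use it to recover the operator system description of quantum commuting correlations.
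\end{abstract}

\section{Introduction}

By a theorem of Choi and Effros \cite{CE}, the self-adjoint unital spaces of Hilbert space operators can be axiomatized by their matrix orderings and units. The axioms do not mention products, and an element may be a projection in one realization of an operator system but not in another. Since the correlation sets in Tsirelson's problem are defined by projections, one would like to tell from the order alone which elements can be realized as projections. Araiza and Russell \cite{AR} found such a criterion. Given an operator system $\V$ with unit $e$, an element $0 \leq p \leq e$ and $q = e-p$, they construct a quotient of $M_2(\V)$ and consider the map
\[
\pi_p : \V \to M_2(\V)/J_{p \oplus q}, \qquad x \mapsto \begin{pmatrix} x & x \\ x & x \end{pmatrix} + J_{p \oplus q}.
\]
Their main theorem says that $\pi_p$ is a complete order embedding exactly when some unital complete order embedding $\V \to B(H)$ takes $p$ to a projection, or equivalently when $p$ is a projection in the C*-envelope \cite[Theorems 5.3, 5.10 and 5.11]{AR}.

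In this paper we derive the full theorem from one elementary lemma. We start with any realization $\V \subset B(H)$ and pass to an ultrapower $\wh H$, where approximate eigenvectors become eigenvectors. The lemma shows that the quotient above is an ordinary compression (Theorem \ref{thm: compression}). It follows that $\pi_p$ is just the compression of $\V$ to the sum of the eigenspaces of $p$ in $\wh H$ for the eigenvalues $0$ and $1$. On this subspace $p$ acts as a projection, which gives one direction. If $p$ was a projection to begin with, the subspace is all of $\wh H$, which gives the other (Theorem \ref{thm: main}).

For comparison, the proof in \cite{AR} verifies the operator system axioms for the quotient and shows by separate computations that $\pi_p$ is unital and that concrete projections satisfy the criterion. Its central step modifies every matrix-valued unital completely positive map on the quotient by diagonalizing and rescaling, and then checks that the modified maps still determine the order. None of these steps is needed here. The only results on operator systems that we use are the Choi--Effros theorem and, for statements involving the C*-envelope, its universal property.

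Several earlier results are related to ours. The later accounts known to us, such as \cite[Theorem 3.3]{ART} and \cite[Theorem 2.12]{AR2}, quote the characterization from \cite{AR}. Criteria of a different kind, expressed by matrix norms, were given for unitaries by Blecher and Neal \cite{BN} and for partially defined products by Dor-On and Russell \cite{DR}. Both of our tools are classical. The space $\wh H$ goes back to Berberian \cite{Ber}. Lemma \ref{lem: key} is a Hilbert space form of the Finsler--Debreu lemma on quadratic forms \cite{Fin,Deb}, and its proof is the usual compactness argument. For a projection, the corresponding facts about compressions are \cite[Lemma 4.5 and Corollary 4.10]{AR}. What we add is that in $\wh H$ these facts hold for every positive contraction, and that this already proves the characterization.

Section \ref{sec: prelim} fixes notation and constructs $\wh H$. Section \ref{sec: compression} identifies the abstract compressions, and Section \ref{sec: projections} proves the main theorem. Section \ref{sec: applications}, which is not needed for that proof, treats projection-valued measures and correlations.

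\section{Preliminaries}\label{sec: prelim}

An \emph{operator system} is a $*$-vector space $\V$ with a proper matrix ordering $\{M_n(\V)^+\}_n$ and an Archimedean matrix order unit $e$. For $x \in \V$ we write $x_n = I_n \otimes x$, and for a linear map $\varphi$ we write $\varphi_n$ for its entrywise action on $n \times n$ matrices. An injective linear map $\varphi$ is a \emph{complete order embedding} if, for all $n$ and all $x \in M_n(\V)$, we have $x \geq 0$ exactly when $\varphi_n(x) \geq 0$. A surjective one is a \emph{complete order isomorphism}. A hermitian element has norm $\|x\| = \inf\{t>0 : -te \leq x \leq te\}$, and unital complete order embeddings preserve this norm. We allow the zero Hilbert space and the zero operator system.

\begin{thm}[Choi--Effros \cite{CE}]\label{thm: CE}
Every operator system admits a unital complete order embedding into $B(H)$ for some Hilbert space $H$.
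\end{thm}

We write $\V \subset B(H)$ once such an embedding has been chosen, and call it a \emph{realization} of $\V$. It induces realizations $M_n(\V) \subset B(H^n)$.

\begin{thm}[Hamana \cite{Ham}]\label{thm: Hamana}
Every operator system $\V$ has a unital complete order embedding $j$ into a C*-algebra $C_e^*(\V) = C^*(j(\V))$, its \emph{C*-envelope}, with the following property. For each unital complete order embedding $\pi : \V \to B(H)$ there is a $*$-homomorphism $\rho : C^*(\pi(\V)) \to C_e^*(\V)$ with $\rho \circ \pi = j$.
\end{thm}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Given a Hilbert space $H$, equip the bounded sequences in $H$ with the semi-inner product $\lim_{k \to \omega} \ip{\xi_k}{\eta_k}$. Dividing by the null vectors and completing gives a Hilbert space $\wh H$, in which we denote the class of $(\xi_k)_k$ by $[\xi_k]$. Each $a \in B(H)$ acts on $\wh H$ by
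\[
\wh a\,[\xi_k] = [a \xi_k].
\]
The map $a \mapsto \wh a$ is a unital $*$-homomorphism, and constant sequences show that it is injective. Hence it is a complete order embedding. A bounded sequence in $H^n$ is an $n$-tuple of bounded sequences in $H$, so we may identify $\wh{H^n}$ with $(\wh H)^n$. A matrix $a = (a_{ij})$ then satisfies $\wh a = (\wh{a_{ij}})$.

\section{Compression operator systems}\label{sec: compression}

We first recall the abstract compression from \cite[Section 4]{AR}. Its definition uses only the order and the unit.

\begin{defn}\label{defn: compression}
Let $\W$ be an operator system with unit $e$, and let $r \in \W$ satisfy $0 \leq r \leq e$. Put
\[
C(r_n) = \{ y \in M_n(\W) : y = y^*, \text{ and for each } \epsilon > 0 \text{ some } t>0 \text{ satisfies } y + \epsilon r_n + t(e_n - r_n) \geq 0 \}
\]
and $J_r = \Span \big( C(r) \cap -C(r) \big)$. The \emph{abstract compression} of $\W$ by $r$ is the $*$-vector space $\W/J_r$ with unit $r + J_r$ and positive cones
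\[
\wt C(r_n) = \{ (y_{ij} + J_r) : (y_{ij}) \in C(r_n) \}.
\]
\end{defn}

We do not assume that this is an operator system, since that will follow from its concrete description. For a positive contraction $r \in B(H)$, let
\[
K_r = \{ \xi \in \wh H : \wh r \xi = \xi \}.
\]
The next lemma contains the only estimate in the proof.

\begin{lem}\label{lem: key}
Let $y, r \in B(H)$ with $y = y^*$ and $0 \leq r \leq I$. The following are equivalent.
\begin{enumerate}
\item For each $\epsilon > 0$ there is $t > 0$ with $y + \epsilon r + t(I - r) \geq 0$.
\item $\ip{\wh y \xi}{\xi} \geq 0$ for all $\xi \in K_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1) and let $\xi \in K_r$. Applying $a \mapsto \wh a$ and evaluating at $\xi$ gives $\ip{\wh y \xi}{\xi} + \epsilon \|\xi\|^2 \geq 0$ for every $\epsilon > 0$. Thus (2) holds.

Suppose that (1) fails for some $\epsilon > 0$. Then for each $k \geq 1$ there is a unit vector $\xi_k \in H$ with
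\begin{equation}\label{eqn: witness}
\ip{y \xi_k}{\xi_k} + \epsilon \ip{r \xi_k}{\xi_k} + k \ip{(I-r) \xi_k}{\xi_k} < 0.
\end{equation}
Since $r \geq 0$ and $(I-r)^2 \leq I-r$, we get
\[
\|(I-r)\xi_k\|^2 \leq \ip{(I-r)\xi_k}{\xi_k} \leq \|y\|/k \to 0.
\]
So the unit vector $\xi = [\xi_k]$ lies in $K_r$. Dropping the last term of \eqref{eqn: witness}, which is nonnegative, and taking the limit along $\omega$ gives $\ip{\wh y \xi}{\xi} + \epsilon \leq 0$. Thus (2) fails.
\end{proof}

\begin{thm}\label{thm: compression}
Let $\W \subset B(H)$ be an operator system and let $r \in \W$ satisfy $0 \leq r \leq I$. For $y \in \W$, let $\Phi(y) \in B(K_r)$ be the compression of $\wh y$ to $K_r$. Then $\W/J_r$ is an operator system, and
\[
\Theta_r : \W/J_r \to B(K_r), \qquad y + J_r \mapsto \Phi(y)
\]
is a well-defined unital complete order embedding.
\end{thm}

\begin{proof}
The map $\Phi$ is linear, preserves adjoints, and sends $r$ to the identity of $K_r$. Since $K_{r_n} = (K_r)^n$, Lemma \ref{lem: key} applied on $H^n$ says that
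\begin{equation}\label{eqn: cones}
C(r_n) = \{ y \in M_n(\W) : y = y^*,\ \Phi_n(y) \geq 0 \}.
\end{equation}
In particular $C(r) \cap -C(r)$ is the hermitian part of the self-adjoint subspace $\ker \Phi$, so $J_r = \ker \Phi$. Hence $\Theta_r$ is a unital, adjoint-preserving linear bijection onto the operator system $\Phi(\W) \subset B(K_r)$. Every positive matrix $\Phi_n(y)$ has the hermitian preimage $(y+y^*)/2$, so by \eqref{eqn: cones} this bijection carries $\wt C(r_n)$ onto $M_n(\Phi(\W))^+$. Both assertions follow.
\end{proof}

\section{Projections in operator systems}\label{sec: projections}

We now take $\W = M_2(\V)$ and $r = p \oplus q$.

\begin{defn}[{\cite[Definition 5.4]{AR}}]
Let $\V$ be an operator system, let $p \in \V$ satisfy $0 \leq p \leq e$, and put $q = e - p$. Define
\[
\pi_p : \V \to M_2(\V)/J_{p \oplus q}, \qquad \pi_p(x) = \begin{pmatrix} x & x \\ x & x \end{pmatrix} + J_{p \oplus q}.
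\]
The element $p$ is an \emph{abstract projection} if $\|p\| = 1$ and $\pi_p$ is a complete order embedding. We also count $0$ as an abstract projection.
\end{defn}

The following is the main theorem of \cite{AR}. We include in the statement the fact, noted in \cite{ART}, that the norm condition is redundant.

\begin{thm}\label{thm: main}
Let $\V$ be an operator system and let $p \in \V$ satisfy $0 \leq p \leq e$. The following are equivalent.
\begin{enumerate}
\item $p$ is an abstract projection.
\item $\pi_p$ is a complete order embedding.
\item There are a Hilbert space $K$ and a unital complete order embedding $\pi : \V \to B(K)$ for which $\pi(p)$ is a projection.
\end{enumerate}
\end{thm}

\begin{proof}
Take any realization $\V \subset B(H)$, and set
\[
\pi = \Theta_{p \oplus q} \circ \pi_p : \V \to B(K), \qquad \text{where } K = K_{p \oplus q} = K_p \oplus K_q \subset \wh H \oplus \wh H.
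\]
By Theorem \ref{thm: compression}, $\pi$ is a complete order embedding if and only if $\pi_p$ is.

The spaces $K_p$ and $K_q$ are the eigenspaces of the self-adjoint operator $\wh p$ for the eigenvalues $1$ and $0$. They are therefore orthogonal in $\wh H$, and
\[
U : K \to \wh H, \qquad U(\xi, \eta) = \xi + \eta
\]
is an isometry. For $x \in \V$ and $\zeta = (\xi,\eta) \in K$ we have
\[
\ip{\pi(x)\zeta}{\zeta}
= \left\langle \begin{pmatrix} \wh x & \wh x \\ \wh x & \wh x \end{pmatrix} \begin{pmatrix} \xi \\ \eta \end{pmatrix}, \begin{pmatrix} \xi \\ \eta \end{pmatrix} \right\rangle
= \ip{\wh x (\xi + \eta)}{\xi + \eta}.
\]
In other words,
\begin{equation}\label{eqn: formula}
\pi(x) = U^* \wh x\, U.
\end{equation}

(2) $\Rightarrow$ (3). Here $\pi$ is a complete order embedding, and it is unital by \eqref{eqn: formula}. Since $\wh p\, U(\xi,\eta) = \xi = U(\xi,0)$, we have $\pi(p)(\xi,\eta) = (\xi,0)$. So $\pi(p)$ is a projection.

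(3) $\Rightarrow$ (2). The map $\pi_p$ does not depend on the realization, so we may choose one in which $p$ is a projection. Then $\wh p$ is a projection, so $K_p + K_q = \wh H$ and $U$ is unitary. By \eqref{eqn: formula}, $\pi$ is a complete order embedding, and hence so is $\pi_p$.

It remains to compare these conditions with (1). If $p = 0$, then (1) and (3) both hold. If $p \neq 0$, then (1) implies (2) by definition, while (2) and (3) together imply (1) because a nonzero projection has norm one.
\end{proof}

The passage to the C*-envelope is the same as in \cite[Theorem 5.11]{AR}.

\begin{thm}\label{thm: envelope}
An element $p$ of an operator system $\V$ is an abstract projection if and only if $j(p)$ is a projection in $C_e^*(\V)$.
\end{thm}

\begin{proof}
If $p$ is an abstract projection, take $\pi$ from Theorem \ref{thm: main} and $\rho$ from Theorem \ref{thm: Hamana}. Then $j(p) = \rho(\pi(p))$ is the image of a projection under a $*$-homomorphism, hence a projection. Conversely, if $j(p)$ is a projection, then $0 \leq p \leq e$, and composing $j$ with a faithful unital representation of $C_e^*(\V)$ gives condition (3) of Theorem \ref{thm: main}.
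\end{proof}

\begin{rem}
The argument would fail with $H$ in place of $\wh H$. Let $p$ be multiplication by the variable $s$ on $H = L^2[0,1]$, and let $\V = \Span\{p,q\}$. For $A, B \in M_n$, the matrix $sA + (1-s)B$ is positive for all $s \in [0,1]$ exactly when $A, B \geq 0$. So $\alpha p + \beta q \mapsto \alpha \oplus \beta \in M_2$ is a unital complete order embedding, and $p$ is an abstract projection. Yet $p$ has no eigenvectors in $H$. The spaces $K_p$ and $K_q$ come from sequences of functions concentrating at the endpoints of the interval.
\end{rem}

\section{Applications to quantum correlation sets}\label{sec: applications}

The proof of Theorem \ref{thm: main} works for any finite decomposition of the unit, so that a whole measurement can be tested by a single map. Let $\mathbf 1_m$ denote the $m \times m$ matrix all of whose entries are $1$.

\begin{prop}\label{prop: pvm}
Let $p^1, \dots, p^m$ be positive elements of an operator system $\V$ with sum $e$, and let $r = p^1 \oplus \dots \oplus p^m$. Then every $p^i$ is an abstract projection if and only if
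\[
\V \to M_m(\V)/J_r, \qquad x \mapsto \mathbf 1_m \otimes x + J_r
\]
is a complete order embedding.
\end{prop}

\begin{proof}
Take a realization $\V \subset B(H)$. If $\xi \in K_{p^i}$, then $\sum_{l \neq i} \ip{\wh{p^l} \xi}{\xi} = 0$, so $\wh{p^l}\xi = 0$ for all $l \neq i$. Hence the spaces $K_{p^i}$ are mutually orthogonal, and $U(\xi_1, \dots, \xi_m) = \sum_i \xi_i$ is an isometry from $K_r = \bigoplus_i K_{p^i}$ into $\wh H$. As in \eqref{eqn: formula}, the given map followed by $\Theta_r$ is $x \mapsto U^* \wh x\, U$. This composition is unital and sends $p^i$ to the projection onto the $i$th summand. If it is a complete order embedding, each $p^i$ is an abstract projection by Theorem \ref{thm: main}.

Conversely, if each $p^i$ is an abstract projection, Theorem \ref{thm: envelope} provides a realization in which all of them are projections. Then $U$ is unitary, and the map is a complete order embedding.
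\end{proof}

Let $a,b,x,y$ range over finite sets. A family of numbers $\{p(a,b|x,y)\}$ is a \emph{quantum commuting correlation} if
\[
p(a,b|x,y) = \ip{E_{x,a}F_{y,b}\psi}{\psi}
\]
for a unit vector $\psi$ and projection-valued measures $\{E_{x,a}\}_a$ and $\{F_{y,b}\}_b$ on a Hilbert space, with each $E_{x,a}$ commuting with each $F_{y,b}$. Following \cite[Definition 6.2]{AR}, a \emph{non-signalling operator system} is one spanned by positive generators $Q(a,b|x,y)$ such that $\sum_{a,b} Q(a,b|x,y) = e$ for all $x,y$, the sum $\sum_b Q(a,b|x,y)$ does not depend on $y$, and the sum $\sum_a Q(a,b|x,y)$ does not depend on $x$. The argument of \cite[Theorem 6.3]{AR} now gives the following form of that result.

\begin{cor}
A family $\{p(a,b|x,y)\}$ is a quantum commuting correlation if and only if $p(a,b|x,y) = \phi(Q(a,b|x,y))$ for a state $\phi$ on a non-signalling operator system in which, for each pair $(x,y)$, the generators $\{Q(a,b|x,y)\}_{a,b}$ satisfy the equivalent conditions of Proposition \ref{prop: pvm}.
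\end{cor}

\begin{proof}
Given a quantum commuting correlation, take the span of the projections $Q(a,b|x,y) = E_{x,a}F_{y,b}$ and the vector state of $\psi$.

Conversely, let $\V$ and $\phi$ be as in the statement. For fixed $(x,y)$, the elements $Q(a,b|x,y)$ are projections in $C_e^*(\V)$ by Theorem \ref{thm: envelope}. They sum to the unit, so they are mutually orthogonal. Therefore $E_{x,a} = \sum_b Q(a,b|x,y)$ and $F_{y,b} = \sum_a Q(a,b|x,y)$ form projection-valued measures, and
\[
E_{x,a}F_{y,b} = Q(a,b|x,y) = F_{y,b}E_{x,a}.
\]
Extend $\phi$ to a state on $C_e^*(\V)$ by the Hahn--Banach theorem. Its GNS representation supplies the required Hilbert space and unit vector.
\end{proof}

\end{document}
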